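\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\title{A Short Proof of Walter's Theorem on Torsion-Free Sheaves of Rank 2 on Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Walter determined the irreducible components of the stack of rank $2$ torsion-free sheaves on a ruled surface with no curves of negative self-intersection. We give a short proof of his theorem, including the dimensions and embedding codimensions. It uses neither the deformation theory of filtered sheaves nor the irreducibility theorem for prioritary sheaves. The case of the latter which is needed comes out of the argument.
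\end{abstract}

Let $\pi\colon S\to C$ be a ruled surface, i.e.\ a $\mathbf P^1$-bundle over a smooth connected projective curve of genus $g$, over an algebraically closed field $k$ of any characteristic. Let $f\in\NS(S)$ be the class of the fibers $f_p=\pi^{-1}(p)$. A torsion-free sheaf of rank $2$ on $S$ splits on the generic fiber, and this makes it an extension of one twisted ideal sheaf by another. Such extensions underlie the classification of rank $2$ bundles on $S$ (see \cite{B}). In \cite{W1} Walter went further and found all the irreducible components of the stack $\cT:=\mathrm{TF}_S(2,c_1,c_2)$ of rank $2$ torsion-free sheaves with Chern classes $c_1\in\NS(S)$ and $c_2\in\mathbf Z$. The purpose of this paper is to give a simpler proof of his result.

A torsion-free sheaf $\cE$ is called \emph{prioritary} if $\Ext^2(\cE,\cE(-f_p))=0$ for every $p\in C$, and a component is called prioritary if its general member is. We put $\chi(\cF,\cG)=\sum(-1)^i\dim\Ext^i(\cF,\cG)$. The number $\delta:=-\chi(\cE,\cE)$ is the same for all $\cE$ in $\cT$. For $D\in\NS(S)$, the symbol $\cO_S(D)$ denotes a general line bundle of class $D$.

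\begin{theorem}[Walter]\label{main}
Assume that no curve on $S$ has negative self-intersection. Then the following is a complete list, without repetitions, of the irreducible components of $\cT$.

\textup{(i)} One prioritary component, which is present exactly when $c_1f$ is odd, or $c_1f$ is even and $c_2\ge\frac14c_1^2$. It is generically smooth of dimension $\delta$, and its general member is locally free.

\textup{(ii)} One nonprioritary component for each $(D,n)\in\NS(S)\times\mathbf Z$ with $Df\le\frac12c_1f-1$ and
\[
0\le n\le c_2+D(D-c_1)\le\chi(\cO_S(-c_1))+D(2D-2c_1-K_S).
\]
Its general member is a general extension
\[
0\to\cI_{Z_1}(c_1-D)\to\cE\to\cI_{Z_2}(D)\to0,
\]
where $Z_1$ and $Z_2$ consist of $n$ and $n':=c_2+D(D-c_1)-n$ general points. This sheaf is locally free exactly outside $Z_1$. The component has dimension $\delta+\chi(\cO_S(-c_1))+D(D-c_1-K_S)-c_2$ and generic embedding codimension $n'+h^1(\cO_S(2D-c_1))$.
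\end{theorem}

The proof in \cite{W1}, which is the only one we know of, has three ingredients. The first is a criterion for a filtered sheaf to be generic, obtained from the filtered Ext groups and spectral sequences of Dr\'ezet and Le Potier \cite{DLP}. The second is the irreducibility of the stack of prioritary sheaves, quoted from \cite{W2}. There it is proved by restriction to fibers, a relative Beilinson resolution, filtered deformations, and the irreducibility of the stacks of sheaves on $C$. The third is an intersection inequality, in the manner of Str\o mme \cite{St}, which prevents one large family of extensions from specializing to another.

We dispense with the first two ingredients. Instead we treat all sheaves, prioritary or not, as extensions, and we count parameters. For $D\in\NS(S)$ put
\[
m=(c_1-2D)f,\qquad \ell=c_2+D(D-c_1).
\]
A \emph{type} is a pair $t=(D,n)$ with $m\ge0$ and $0\le n\le\ell$. We write $n'=\ell-n$. A sheaf $\cE$ \emph{has type $t$} if there is an exact sequence
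\begin{equation}\label{ext}
0\to\cA\to\cE\to\cB\to0,\qquad \cA=\cI_{Z_1}\otimes L_1,\quad \cB=\cI_{Z_2}\otimes L_2,
\end{equation}
with $L_1,L_2$ line bundles of classes $c_1-D,D$ and with $Z_1,Z_2$ finite subschemes of lengths $n,n'$. Let $\Sigma_t\subset\cT$ be the set of sheaves of type $t$, and $X_t$ its closure. Define the \emph{excess} of $t$ to be $\eps(t):=\chi(\cA,\cB)$. By Riemann-Roch,
\begin{equation}\label{eps}
\eps(t)=\chi(\cO_S(2D-c_1))-\ell=\chi(\cO_S(-c_1))+D(D-c_1-K_S)-c_2 .
\end{equation}
The parameter count reads as follows.

\begin{proposition}\label{count}
For every type $t$ the set $X_t$ is irreducible, and its generic point is the generic extension \eqref{ext}. If $m>0$, then $\dim X_t=\delta+\eps(t)$.
\end{proposition}

All components have dimension at least $\delta$, so types with $m>0$ and $\eps<0$ can be discarded. For $m=1$ only one type survives, and this settles part (i) when $c_1f$ is odd. For $m=0$ the stack is smooth along $\Sigma_t$, so it is enough to link the various $\Sigma_t$ to one another. This is done by the sequence $0\to\cI\cap\mathcal J\to\cI\oplus\mathcal J\to\cO_S\to0$ of two comaximal ideals. These two observations replace \cite{W2}.

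Several ideas are borrowed. The inequality in Lemma \ref{maximal} is Walter's third ingredient (\cite{W1}, Lemmas 4.1 and 4.2), which we prove again in condensed form. The formula $\delta+\eps$ also appears in \cite{W1}, where it is derived from filtered deformations. Mizuno \cite{M} discards small Harder-Narasimhan strata on K3 surfaces by the same kind of lower bound on dimensions. Proving irreducibility from smoothness and connected families of extensions is a familiar method for sheaves on curves (cf.\ the appendix of \cite{H}). We do not discuss the companion results of \cite{W1} on $\mathbf P^2$ and on Brill-Noether loci.

Section 1 lists the general facts which we use. Section 2 proves Proposition \ref{count} and the basic properties of the extensions \eqref{ext}. Sections 3 and 4 treat the types with $m\le1$ and $m\ge2$ respectively, and Section 5 assembles the theorem. The hypothesis on the curves of $S$ is used only in Lemma \ref{maximal}.

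\section{Stacks and Families of Sheaves}

\paragraph{Dimensions.}
The stack $\cT$ is an increasing union of open substacks $[Q/\mathrm{GL}_N]$ with $Q$ open in a Quot scheme \cite{LMB}. Dimensions are computed in $Q$ and then lowered by $N^2$, so they obey the usual rules. In particular, let $(\cE_y)$ be a flat family over an irreducible variety $Y$. The fiber of $Y\to\cT$ over $\cE$ is the scheme of pairs $(y,\ \cE_y\xrightarrow{\sim}\cE)$. If all nonempty fibers have dimension $d$, then the closure of the image has dimension $\dim Y-d$. Among the points of $\cT$ and of $\Sigma_t$ we include sheaves defined over algebraically closed extensions of $k$, so that generic points are represented by sheaves.

\paragraph{Deformations.}
The miniversal deformation space of $\cE$ has tangent space $\Ext^1(\cE,\cE)$ and is cut out in it by at most $\dim\Ext^2(\cE,\cE)$ formal equations (see \cite{HL}, \S2.A). Its dimension is $\dim_{\cE}\cT+\dim\Hom(\cE,\cE)$. Hence every component of $\cT$ has dimension at least $\delta$, and $\cT$ is smooth of dimension $\delta$ wherever $\Ext^2(\cE,\cE)=0$. Moreover the embedding codimension of $\cT$ at $\cE$ is
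\begin{equation}\label{emb}
\delta+\dim\Ext^2(\cE,\cE)-\dim_{\cE}\cT .
\end{equation}

\paragraph{Base change.}
Let $R$ be a finitely generated $k$-algebra, and let $\cF,\cG$ be $R$-flat coherent sheaves on $S\times\Spec R$. Then the functions $u\mapsto\dim\Ext^i(\cF_u,\cG_u)$ are upper semicontinuous. If $\Ext^2(\cF_u,\cG_u)=0$ for all $u$, then the finite $R$-module $\Ext^1(\cF,\cG)$ satisfies $\Ext^1(\cF,\cG)\otimes k(u)\cong\Ext^1(\cF_u,\cG_u)$ for all $u$. This is cohomology and base change for Ext (see \cite{L}). Since $C$ is proper, semicontinuity shows that being prioritary is an open condition.

\paragraph{Sheaves of rank 1.}
The group $\NS(S)$ is freely generated by $f$ and the class of a section, and $f^2=0$, $K_Sf=-2$, $\chi(\cO_S)=1-g$. A torsion-free sheaf $\cF$ of rank $1$ is uniquely of the form $\cI_Z\otimes L$ with $Z$ finite, and its endomorphisms are scalars. Those with $L$ of class $D$ and $Z$ of length $n$ form a flat family over
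\[
P(D,n):=\Pic^D(S)\times\Hilb^n(S).
\]
By \cite{F} this is an irreducible projective variety of dimension $g+2n=1-\chi(\cF,\cF)$.

Let $\cF$ and $\cG$ be torsion-free of rank $1$. If $\Hom(\cF,\cG)\ne0$, then passing to double duals shows that $c_1(\cG)-c_1(\cF)$ is an effective class. (We count $0$ as effective.) Effective classes have nonnegative degree on $f$. So with $d=(c_1(\cG)-c_1(\cF))f$, this and Serre duality give
\begin{equation}\label{van}
\Hom(\cF,\cG)=0\ \text{ if } d<0,\qquad \Ext^2(\cF,\cG)=0\ \text{ if } d>-2 .
\end{equation}

\section{How Many Extensions Are There?}

In this section we show that the $\Sigma_t$ cover $\cT$, prove Proposition \ref{count}, and examine when an extension is prioritary or locally free.

\begin{lemma}\label{types}
Every $\cE$ in $\cT$ has a type. If it has a type with $m>0$, then it has no other, and the subsheaf $\cA$ in \eqref{ext} is unique.
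\end{lemma}

\begin{proof}
On the generic fiber of $\pi$ write $\cE$ as $\cO(a)\oplus\cO(b)$ with $a\ge b$. Let $\cA\subset\cE$ consist of the local sections which restrict into the first summand. Then $\cA$ and $\cE/\cA$ are torsion-free of rank $1$. This gives a sequence \eqref{ext} with $m=a-b$, and the two lengths add up to $\ell$ by the Whitney formula.

Now suppose that $m>0$ in \eqref{ext}, and let $0\to\cA'\to\cE\to\cB'\to0$ be a sequence of any type. Since $c_1(\cA)f>\frac12c_1f\ge c_1(\cB')f$, the map $\cA\to\cB'$ vanishes by \eqref{van}. So $\cA\subset\cA'$. The quotient $\cA'/\cA$ is a torsion subsheaf of $\cB$, hence zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
The pairs $(\cA,\cB)$ form a family $(\cA_u,\cB_u)$ over the irreducible variety $P=P(c_1-D,n)\times P(D,n')$. By \eqref{van} we have $\Ext^2(\cB_u,\cA_u)=0$ for all $u$. Let $U=\Spec R$ be a nonempty affine open subset of $P$, and let $e_1,\dots,e_r$ generate the $R$-module $\Ext^1(\cB_U,\cA_U)$. By base change they span every $\Ext^1(\cB_u,\cA_u)$. So the class $\sum x_ie_i$ defines a flat family of extensions over $U\times\mathbf A^r$, and the image of the resulting map
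\[
\phi\colon U\times\mathbf A^r\to\cT
\]
consists of all the extensions \eqref{ext} with $(\cA,\cB)\in U$. The closure of this image is irreducible and does not change when $U$ is shrunk. It is therefore independent of $U$ and equal to $X_t$. This proves the first assertion.

Let $m>0$, and let $\cE$ be an extension with class $e\in\Ext^1(\cB,\cA)$, where $(\cA,\cB)\in U$. We compute the dimension of the fiber of $\phi$ over $\cE$. Let $\Omega$ be the orbit of $e$ under $\Aut\cA\times\Aut\cB=(k^\times)^2$. By the uniqueness in Lemma \ref{types}, we have $\cE_{u,x}\cong\cE$ exactly when $u=(\cA,\cB)$ and $\sum x_ie_i(u)\in\Omega$. These $(u,x)$ form a set of dimension
\[
r-\dim\Ext^1(\cB,\cA)+\dim\Omega .
\]
For each of them the isomorphisms $\cE_{u,x}\to\cE$ form a copy of $\Aut\cE$. As automorphisms preserve $\cA$, this group is an extension of the stabilizer of $e$ by $\Hom(\cB,\cA)$, and its dimension is
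\[
2-\dim\Omega+\dim\Hom(\cB,\cA).
\]
Adding, we find that every nonempty fiber has dimension $r+2+\chi(\cB,\cA)$. Hence
\[
\dim X_t=\dim P-2-\chi(\cB,\cA)=-\chi(\cA,\cA)-\chi(\cB,\cB)-\chi(\cB,\cA)=\delta+\chi(\cA,\cB).\qedhere
\]
\end{proof}

The generic point of a component of $\cT$ has some type $t$ by Lemma \ref{types}, and $X_t$ is irreducible. Thus \emph{every component of $\cT$ is one of the $X_t$}.

\begin{lemma}\label{obstr}
Let $\cE$ be an extension \eqref{ext} of type $t$.

\textup{(i)} We have $\Ext^2(\cE,\cE)\cong\Ext^2(\cA,\cB)$.

\textup{(ii)} If $m\le1$, then $\cE$ is prioritary, and $\cT$ is smooth of dimension $\delta$ at $\cE$.

\textup{(iii)} If $m\ge2$ and $\eps(t)\ge0$, then $\cE$ is not prioritary.
\end{lemma}

\begin{proof}
Let $F$ be $0$ or a fiber $f_p$. By \eqref{van} the groups $\Ext^2(\cA,\cA(-F))$, $\Ext^2(\cB,\cB(-F))$ and $\Ext^2(\cB,\cA(-F))$ vanish. Since $\Ext^2$ is right exact in each variable, it follows that
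\[
\Ext^2(\cE,\cE(-F))\cong\Ext^2(\cA,\cB(-F)).
\]
This gives (i). If $m\le1$, the right side vanishes by \eqref{van}, which gives (ii). In case (iii) we have $\Hom(\cA,\cB(-f_p))=0$ by \eqref{van}, while $\chi(\cA,\cB(-f_p))=\eps(t)+m-1>0$ by Riemann-Roch. So the right side is nonzero for $F=f_p$.
\end{proof}

\begin{lemma}\label{free}
The general extension \eqref{ext} of any type is locally free exactly outside $Z_1$.
\end{lemma}

\begin{proof}
We may take $Z_1$ and $Z_2$ reduced and disjoint. Outside $Z_2$ the sequence splits locally, and the assertion is clear there. The sheaf $\mathcal Ext^1(\cB,\cA)$ is $\bigoplus_{z\in Z_2}k(z)$. A nonzero class at $z$ is, up to a unit, that of the Koszul sequence $0\to\cO\to\cO^2\to\cI_z\to0$, whose middle term is free. So it is enough to show that $\Ext^1(\cB,\cA)\to H^0(\mathcal Ext^1(\cB,\cA))$ is surjective. Its cokernel embeds in $H^2(\mathcal Hom(\cB,\cA))=\Ext^2(L_2,\cA)$, which vanishes by \eqref{van}.
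\end{proof}

\section{Prioritary Components}

Here we consider the types with $m\le1$. Since $m\equiv c_1f\pmod 2$, only one of the values $0$ and $1$ is possible for a given $c_1$. The classes $D$ giving that value form a coset of $\mathbf Zf$.

\begin{lemma}\label{odd}
Let $c_1f$ be odd. Then there is exactly one type $t$ with $m=1$ for which $X_t$ is a component of $\cT$. This component contains a locally free sheaf.
\end{lemma}

\begin{proof}
If $m=1$, then $\cO_S(2D-c_1)$ has degree $-1$ on the fibers and so has no cohomology. Hence $\eps(t)=-\ell$ and $\dim X_t=\delta-\ell$. As $\cT$ is smooth of dimension $\delta$ along $\Sigma_t$, the set $X_t$ is a component if and only if $\ell=0$. Replacing $D$ by $D+f$ lowers $\ell$ by $1$, so $\ell=0$ holds for exactly one $D$ in the coset. Then $n=n'=0$, and the sheaves of this type are extensions of line bundles.
\end{proof}

\begin{lemma}\label{even}
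Let $c_1f$ be even. Types with $m=0$ exist if and only if $c_2\ge\frac14c_1^2$. In that case one component of $\cT$ contains all the sheaves of these types. This component contains a locally free sheaf.
\end{lemma}

\begin{proof}
If $m=0$, then $c_1-2D$ is a multiple of $f$, so
\[
\ell=c_2-\tfrac14c_1^2+\tfrac14(c_1-2D)^2=c_2-\tfrac14c_1^2 .
\]
This gives the first assertion. Each $\Sigma_t$ with $m=0$ is irreducible and consists of smooth points of $\cT$. So it lies in one component and meets no other. It therefore suffices to show that, given two such sets, there is a third which meets both.

Choose $G\in\NS(S)$ with $Gf=\frac12c_1f$. After adding a large multiple of $f$ to $G$, we may assume that for each of the two given types $(D,n)$ there are integers $a,b\ge0$ with
\[
c_1-D=G-af,\qquad D=G-bf .
\]
Let $Y_1$ be a union of $a$ fibers and $n$ points, and $Y_2$ a union of $b$ fibers and $n'$ points, all these fibers and points being pairwise disjoint. Let $L$ be a line bundle of class $G$. The sheaf
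\[
\cE=(\cI_{Y_1}\otimes L)\oplus(\cI_{Y_2}\otimes L)
\]
has type $(D,n)$. Since $\cI_{Y_1}+\cI_{Y_2}=\cO_S$, addition gives an exact sequence
\[
0\to\cI_{Y_1\cup Y_2}\otimes L\to\cE\to L\to0,
\]
so $\cE$ also has type $(G,\ell)$. Thus $\Sigma_{(G,\ell)}$ meets both of the given sets.

Finally, the general sheaf of type $(G,0)$ is locally free by Lemma \ref{free}.
\end{proof}

\section{Nonprioritary Components}

We turn to the types with $m\ge2$. We decide which of them give components and then compute the embedding codimensions.

\begin{lemma}\label{maximal}
Assume that no curve on $S$ has negative self-intersection. Let $t=(D,n)$ be a type with $m\ge2$. Then $X_t$ is a component of $\cT$ if and only if $\eps(t)\ge0$.
\end{lemma}

\begin{proof}
Components have dimension at least $\delta$, so the condition is necessary by Proposition \ref{count}. Conversely, suppose that $\eps(t)\ge0$ but that $X_t$ is properly contained in a component $X_s$, where $s=(D_0,n_0)$. Then $\dim X_s>\dim X_t\ge\delta$. So $(c_1-2D_0)f\ge2$ by Lemma \ref{obstr}(ii), and Proposition \ref{count} gives
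\begin{equation}\label{bigger}
\eps(s)>\eps(t)\ge0 .
\end{equation}
We exhibit two effective classes.

First, let $\cA_0,\cB_0$ be the ends of an extension of type $s$. Then $\chi(\cA_0,\cB_0)=\eps(s)>0$, while $\Hom(\cA_0,\cB_0)=0$ by \eqref{van}. Hence $\Ext^2(\cA_0,\cB_0)=\Hom(\cB_0,\cA_0(K_S))^*$ is nonzero, and $c_1-2D_0+K_S$ is effective.

Second, consider the sheaves in $\cT$ which receive a nonzero map from some $\cF\in P(c_1-D_0,n_0)$. They form a closed set, by semicontinuity and because $P(c_1-D_0,n_0)$ is projective. This set contains $\Sigma_s$, hence $X_s$, hence $\Sigma_t$. So for an extension \eqref{ext} of type $t$ over $k$ there is a nonzero map $\cF\to\cE$ from such an $\cF$. It factors through $\cA$ by \eqref{van}, since $c_1(\cF)f>\frac12c_1f>c_1(\cB)f$. Hence $\Gamma:=c_1(\cA)-c_1(\cF)=D_0-D$ is effective.

By the hypothesis on $S$, any two effective classes have nonnegative intersection. Substituting $D=D_0-\Gamma$ in \eqref{eps}, we get
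\[
\eps(t)-\eps(s)=\Gamma^2+\Gamma(c_1-2D_0+K_S)\ge0,
\]
which contradicts \eqref{bigger}.
\end{proof}

\begin{lemma}\label{codim}
If $m\ge2$ and $X_t$ is a component of $\cT$, then its generic embedding codimension is $n'+h^1(\cO_S(2D-c_1))$.
\end{lemma}

\begin{proof}
Let $\cE$ be a general extension \eqref{ext}, and put $N=L_1^{-1}\otimes L_2$, a general line bundle of class $2D-c_1$. By \eqref{emb}, Proposition \ref{count} and Lemma \ref{obstr}(i), the embedding codimension is $\dim\Ext^2(\cA,\cB)-\eps(t)$. Since $Z_1$ and $Z_2$ are disjoint,
\[
\Ext^2(\cA,\cB)^*=\Hom(\cB,\cA(K_S))=H^0(\cI_{Z_1}\otimes N^{-1}(K_S)).
\]
We have $h^0(N)=0$ because $m>0$, so \eqref{eps} gives
\[
h^0(N^{-1}(K_S))=h^2(N)=\chi(N)+h^1(N)=\eps(t)+n+n'+h^1(N).
\]
This is at least $n$, because $\eps(t)=\dim X_t-\delta\ge0$. So the $n$ general points of $Z_1$ impose independent conditions on these sections, and $\dim\Ext^2(\cA,\cB)=\eps(t)+n'+h^1(N)$.
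\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section 2 that every component of $\cT$ is of the form $X_t$.

By Lemmas \ref{odd} and \ref{even}, there is at most one component $X_t$ with $m\le1$, and there is none if $c_1f$ is even and $c_2<\frac14c_1^2$. In all other cases these lemmas provide a component which contains a locally free sheaf and a sheaf having a type with $m\le1$. By Lemma \ref{obstr}(ii) and openness, this component is prioritary and generically smooth of dimension $\delta$, and its general member is locally free. The components $X_t$ with $m\ge2$ have $\eps(t)\ge0$, so they are nonprioritary by Lemma \ref{obstr}(iii). This proves (i), and shows that all the other components have $m\ge2$.

By Lemma \ref{maximal}, these other components are exactly the $X_{(D,n)}$ with $m\ge2$ and $0\le n\le\ell\le\chi(\cO_S(2D-c_1))$. These are the inequalities of (ii), because
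\[
\chi(\cO_S(2D-c_1))=\chi(\cO_S(-c_1))+D(2D-2c_1-K_S).
\]
Different pairs give different components, since by Lemma \ref{types} the generic point of $X_t$ has no type other than $t$. Proposition \ref{count} and \eqref{eps} give the general member and the dimension, Lemma \ref{free} gives the locus where the general member is locally free, and Lemma \ref{codim} gives the embedding codimension.
\end{proof}

\end{document}
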